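\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,mathrsfs,amsmath}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}

\DeclareMathOperator{\sech}{sech}
\def\R{{\mathbb R}}
\def\e{{\mathbf e}}
\def\eps{\varepsilon}
\def\MM{{\mathfrak M}}
\def\LL{{\mathfrak L}}
\def\QQ{{\mathfrak Q}}
\def\BB{{\mathfrak B}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak\medskip}

\title{Embedded tori with prescribed mean curvature:\\ a short construction and the correct neck-size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $H$ be a radial function on $\R^3$ that behaves like $1+A|X|^{-\gamma}$ at infinity, with $A<0$. Caldiroli and Musso stated that, for $0<\gamma<2$ and all large $n$, there is an embedded torus of mean curvature $H$ close to a bent unduloid with $n$ lobes. We give a short proof that these tori exist, for every $\gamma>0$, using one contraction and one flux identity. We also show that two estimates in the original statement are false, and we correct them. In particular, the neck-size is of order $n^{-\gamma}$, not $n^{-\gamma}/\log n$.
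\end{abstract}

\section{Introduction and main results}

Let $H\colon\R^3\to\R$ be a radial function of class $C^2$; we write $H(X)=H(|X|)$. The question studied here is whether some embedded torus has mean curvature $H(X)$ at each of its points $X$. We assume that, as $r\to\infty$,
\begin{itemize}
\item[$(H_1)$] $H(r)=1+Ar^{-\gamma}+O(r^{-\gamma-\beta})$, where $A\ne0$, $\gamma>0$ and $\beta>0$;
\item[$(H_2)$] $H''(r)=O(r^{-\gamma-2})$.
\end{itemize}
The question goes back to Yau's problem list \cite{Yau}. For constant $H$ the answer is negative by Alexandrov's theorem \cite{Al}, although immersed tori exist \cite{We}. Caldiroli and Musso \cite{CM} proposed to obtain a positive answer for $A<0$ by perturbing the following surfaces.

For $a\in(0,\frac12)$ put $b=1-a$, and let $x_a,z_a$ solve
\begin{equation}\label{ode}
x''=(a^2+b^2)x-2x^3,\qquad z'=x^2+ab,\qquad x(0)=b,\quad x'(0)=z(0)=0.
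\end{equation}
Then $X_a(t,\theta)=(x_a(t)\cos\theta,\,x_a(t)\sin\theta,\,z_a(t))$ parametrizes the unduloid with mean curvature $1$ and neck-size $a$. Let $2\tau_a$ be the period of $x_a$, and let $h_a=z_a(\tau_a)$. Write $R_\vartheta$ for the rotation by $\vartheta$ about $\e_1$, which we regard as the vertical direction. We bend $n$ periods of the unduloid into a torus by setting
$$
X_{n,a}=\Phi_\eps\circ X_a,\qquad \Phi_\eps(\xi)=R_{\eps\xi_3}(\xi_1,\,\eps^{-1}+\xi_2,\,0),\qquad \eps=\frac{\pi}{nh_a}.
$$
An immersion $Y(t,\theta)$ is oriented by $Y_t\wedge Y_\theta$, and $\MM(Y)$ is the average of its principal curvatures. The unit normal of $X_{n,a}$ is denoted by $N_{n,a}$. A function $\varphi(t,\theta)$ is \emph{periodic} if it has period $2\tau_a$ in $t$ and $2\pi$ in $\theta$. It is \emph{symmetric} if, in addition, $\varphi(-t,\theta)=\varphi(t,\pi-\theta)=\varphi(t,\theta)$. Finally, put
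$$
\delta_n=n^{-\min\{1,\gamma\}},\qquad c_*=-\tfrac23\,\gamma A\,\pi^\gamma .
$$

Theorem 1.1 of \cite{CM} (we refer to the arXiv text) asserts the following. If $A<0$ and $\gamma<2$, then for all large $n$ the equation
\begin{equation}\label{graph}
\MM(X_{n,a_n}+\varphi_nN_{n,a_n})=H(X_{n,a_n}+\varphi_nN_{n,a_n})
\end{equation}
has a periodic solution which gives an embedded torus, invariant under $R_{2\pi/n}$ and under reflection in the horizontal plane. Moreover, for some $C>0$ and $\widetilde\mu\in(0,1)$,
\begin{gather}
\label{claim-a} C^{-1}\le a_n\,n^\gamma\log n\le C,\\
\label{claim-phi} |\varphi_n(t,\theta)|\le C\delta_n(\sech t)^{\widetilde\mu}\qquad\text{for }|t|\le\tau_{a_n}.
\end{gather}
\emph{This statement cannot be proved as written.} By Theorem \ref{T:sharp} below, the logarithm in \eqref{claim-a} is wrong, and \eqref{claim-phi} is impossible when $\gamma\le1$. We prove everything else, with corrected versions of these two estimates. The main result is the following.

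\begin{Theorem}\label{T:main}
Assume $(H_1)$--$(H_2)$ with $A<0$ and any $\gamma>0$. Fix $\alpha\in(0,1)$, and $\mu\in(1,2)$ with $\gamma(2-\mu)<2$. Then for all large $n$ there are numbers $a_n,\rho_n>0$ and a symmetric function $\varphi_n\in C^{2,\alpha}$ such that
$$
\rho_n\,(X_{n,a_n}+\varphi_nN_{n,a_n})\colon\ \R/_{2n\tau_{a_n}}\times\R/_{2\pi}\to\R^3
$$
is an embedding with mean curvature $H$. Its image is invariant under $R_{2\pi/n}$ and under reflection in the horizontal plane. Moreover,
\begin{equation}\label{main-est}
n^\gamma a_n\to c_*,\qquad |\rho_n-1|\le C\delta_n,\qquad |\varphi_n(t,\theta)|\le C\delta_n(\sech t)^\mu\quad\text{for }|t|\le\tau_{a_n}.
\end{equation}
\end{Theorem}

In the range of $\gamma$ considered in \cite{CM}, a change of parametrization removes the dilation $\rho_n$.

\begin{Corollary}\label{C:graph}
If $\gamma<2$, then for large $n$ the same tori are parametrized by symmetric solutions of \eqref{graph}, with new $a_n$ and $\varphi_n$ that satisfy
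$$
n^\gamma a_n\to c_*,\qquad |\varphi_n(t,\theta)|\le C\,(n^{-1}\sech t+n^{-\gamma})\quad\text{for }|t|\le\tau_{a_n}.
$$
In particular, \eqref{claim-phi} holds with $\widetilde\mu=1-1/\gamma$ if $1<\gamma<2$, and with $\widetilde\mu=0$ if $\gamma\le1$.
\end{Corollary}

The statement in \cite{CM} also says that the threshold for $n$ tends to infinity as $A\to0$. This can always be arranged by increasing the threshold. Our last result shows that the two corrections are needed.

\begin{Theorem}\label{T:sharp}
Assume $(H_1)$--$(H_2)$. Let $a_n\to0$, and let $\varphi_n$ be periodic $C^2$ solutions of \eqref{graph}.
\begin{itemize}
\item[(i)] If $\sup|\varphi_n|/x_{a_n}\to0$, then $n^\gamma a_n\to c_*$. In particular, $A<0$.
\item[(ii)] If $\gamma\le1$, then \eqref{claim-phi} fails for every $\widetilde\mu>0$.
\end{itemize}
\end{Theorem}

By Lemma \ref{L:x}, \eqref{claim-phi} implies $|\varphi_n|/x_{a_n}\le C\delta_na_n^{\widetilde\mu-1}$. So (i) shows that \eqref{claim-a} and \eqref{claim-phi} are incompatible whenever $\gamma(1-\widetilde\mu)<1$. This covers every $\widetilde\mu$ if $\gamma\le1$. For every $\gamma<2$ it covers the exponents $\widetilde\mu>\frac12$, which are those arising in \cite{CM}. For $\gamma(1-\widetilde\mu)\ge1$ we make no claim about solutions other than ours.

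A problem with \cite{CM} was already noticed. There is a corrigendum \cite{CMc}, which we have not consulted. Caldiroli, Iacopetti and Musso \cite{CIM} point out that the Jacobi field obtained by varying $a$ is not periodic, whereas \cite{CM} treats it as periodic. They prove that \eqref{graph} has no solutions satisfying certain weighted $C^2$ and H\"older bounds, and they suspect that Alexandrov's theorem has some rigidity in this setting. Part (ii) above is their obstruction, derived from a bound on $\varphi_n$ alone. Their results do not conflict with Theorem \ref{T:main}, because they keep $\rho_n=1$. We know of no earlier valid proof that the tori exist.

To prove Theorem \ref{T:main} we put $Y=X_{n,a}+\varphi N_{n,a}$ and, for each small $a$, solve
\begin{equation}\label{reduced}
\MM(Y)=\rho H(\rho Y)+\lambda\sin\theta
\end{equation}
for $\varphi$ and two constants $\rho,\lambda$. Having these two constants makes the linear theory elementary. The two lowest Fourier modes in $\theta$ are integrated from the neck with zero initial data, and $\rho,\lambda$ are chosen to make them even. The other modes obey a maximum principle. A flux identity then gives $\lambda\approx\frac4n(a-c_*n^{-\gamma})$, so $\lambda$ vanishes for some $a$. For that $a$, the surface $\rho Y$ has mean curvature $H$. Embeddedness follows from the sign of one Jacobian. Unlike \cite{CM}, the argument uses no elliptic integrals, no explicit linearization about the bent surface, no blow-up analysis and no energy expansion. From elliptic theory we quote only the Lax--Milgram lemma and interior regularity.

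Several ingredients come from earlier work. The reference surfaces, the symmetry class, the weight $x_a^\mu$ and the plan of adjusting $a$ after a contraction are those of \cite{CM}, where the use of $n$ as a large parameter is traced to Wei and Yan \cite{WY}. The separate treatment of low and high modes, with weights $\mu\in(1,2)$, follows Mazzeo and Pacard \cite{MP}. Flux balancing is due to Korevaar, Kusner and Solomon \cite{KKS} and Kapouleas \cite{Ka}. Butscher and Mazzeo \cite{BM} and Butscher \cite{Bu} applied it to chains of spheres subject to an external force. The closest construction is that of del Pino, Musso and Z\'u\~niga \cite{dPMZ} for the liquid drop model (see also \cite{AdPM}). They bend an unduloid of fixed neck-size, and they too leave a scale and an additive constant free. Here the neck-size has to tend to zero.

Sections \ref{S:und} and \ref{S:tor} collect the estimates on straight and bent unduloids. Section \ref{S:lin} treats the linear problem, Section \ref{S:red} solves \eqref{reduced}, and Section \ref{S:bal} removes $\lambda$. Section \ref{S:emb} completes the proof of Theorem \ref{T:main}. Corollary \ref{C:graph} and Theorem \ref{T:sharp} are proved in Section \ref{S:orig}, which the construction does not use.

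\section{Preliminaries on unduloids}\label{S:und}

We usually drop the index $a$. Constants $C$ may depend on $H,\alpha,\mu$, but not on $a$ or $n$. The operators $\nabla$ and $\Delta$ are the flat ones in $(t,\theta)$, and integrals in $\theta$ are taken over one period.

Equation \eqref{ode} has the first integral
$$
(x')^2=(x^2-a^2)(b^2-x^2)=x^2-(z')^2 .
$$
So $x$ is even and decreases from $b$ to $a$ on $[0,\tau]$, and the metric of $X_a$ is $x^2(dt^2+d\theta^2)$. Set
$$
y=\frac{ab}{x},\qquad v=\frac{x'}{x},\qquad w=\frac{z'}{x}=x+y,\qquad p=x^2+y^2 .
$$
Then
\begin{equation}\label{system}
v^2+w^2=1,\qquad x'=vx,\qquad y'=-vy,\qquad v'=y^2-x^2 .
\end{equation}
In particular $x,y,v$ and each of their derivatives are bounded uniformly in $a$, and $p\le w^2\le w\le1$. The principal curvatures of $X_a$ are $1\pm y/x$. Hence the linearization of $2x^2\MM$ at $X_a$, for normal variations, is the Jacobi operator
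$$
\LL=\Delta+2p .
$$

\begin{Lemma}\label{L:x}
We have $\int_0^\tau p\,dt\le\int_0^\tau w\,dt=\pi$ and
\begin{equation}\label{x-exp}
\tfrac12e^{-|t|}\le x(t)\le e^{\pi-|t|}\qquad\text{for }|t|\le\tau .
\end{equation}
In particular $\tau=\log(1/a)+O(1)$. As $a\to0$, we have $x\to\sech t$ and $y\to0$ locally uniformly, and $h_a\to1$.
\end{Lemma}

\Proof
The first integral gives
$$
\int_0^\tau x\,dt=\int_a^b\frac{x\,dx}{\sqrt{(x^2-a^2)(b^2-x^2)}}=\frac\pi2 ,
$$
and the substitution $x\mapsto ab/x$ shows that $\int_0^\tau y\,dt$ has the same value. On $[0,\tau]$ we have $(t+\log x)'=1-\sqrt{1-w^2}\in[0,w]$, which gives \eqref{x-exp}. The limits of $x$ and $y$ follow from continuous dependence in \eqref{ode}. Since $0<z'\le x$, dominated convergence gives $h_a\to\int_0^\infty\sech^2t\,dt=1$.
\qed

\section{Toroidal unduloids and their normal graphs}\label{S:tor}

From now on $a$ is small and $n$ is large, so $\eps$ is comparable to $1/n$. We write $X=X_{n,a}$, $N=N_{n,a}$ and $Y=X+\varphi N$, and we use the norms
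$$
\|f\|_j=\|x^{-\mu}f\|_{C^{j,\alpha}(\R^2)},\qquad j=0,2 .
$$
By \eqref{system} we have $\|\varphi\|_0+\|\nabla\varphi\|_0+\|\nabla^2\varphi\|_0\le C\|\varphi\|_2$. Also $\|x^2\|_0\le C$, since $\mu<2$.

\begin{Lemma}\label{L:Q}
There is $r_0>0$, independent of $a$ and $n$, such that $Y$ is an immersion whenever $\eps\le r_0$ and $\|\varphi\|_2\le r_0$. In this range
$$
2x^2(\MM(Y)-1)=\LL\varphi+\QQ(\varphi),
$$
where
\begin{gather}
\label{Q}
\|\QQ(0)\|_0\le C\eps,\qquad \|\QQ(\varphi_1)-\QQ(\varphi_2)\|_0\le C(\eps+\|\varphi_1\|_2+\|\varphi_2\|_2)\|\varphi_1-\varphi_2\|_2,\\
\label{Q-mean}
\Big|\int\QQ(0)\,d\theta\Big|\le C\eps^2x^3 .
\end{gather}
\end{Lemma}

\Proof
Put $k=\eps x$, $R=R_{\eps z}$, $\omega=(x,y,v,\cos\theta,\sin\theta)$ and $q=x^{-1}(\varphi,\nabla\varphi,\nabla^2\varphi)$. The map $\omega$ is Lipschitz uniformly in $a$, and it takes values in a fixed compact set on which $v^2+(x+y)^2=1$. Since $\mu>1$, we have $\|q\|_{C^{0,\alpha}}\le C\|\varphi\|_2$. Now
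\begin{equation}\label{frame}
X_t=xR\big(v\cos\theta,\ v\sin\theta,\ w(1+k\sin\theta)\big),\qquad X_\theta=xR(-\sin\theta,\ \cos\theta,\ 0),
\end{equation}
so $R^{-1}N$ is a smooth function of $(\omega,k)$. Differentiate, using \eqref{system}, $k'=vk$ and $R'\xi=kwR(\e_1\wedge\xi)$. We find that each first or second derivative of $Y$ equals $xR$ applied to a smooth function of $(\omega,k,q)$, and that these functions do not otherwise depend on $a$ or $\eps$. At $k=0$, $q=0$ the two that correspond to $Y_t$ and $Y_\theta$ are orthonormal.

Mean curvature is invariant under rotations and homogeneous of degree $-1$ in the derivatives of $Y$. So for small $k$ and $q$ the map $Y$ is an immersion, and
$$
2x\,\MM(Y)=F(\omega,k,q)
$$
for one fixed smooth function $F$. The same formulas with $k=0$ and $R=I$ describe normal graphs over $X_a$. Hence $F(\omega,0,0)=2x$ and $x\,\partial_qF(\omega,0,0)q=\LL\varphi$. Therefore $\QQ(\varphi)=xG(\omega,k,q)$, where
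$$
G(\omega,k,q)=F(\omega,k,q)-F(\omega,0,0)-\partial_qF(\omega,0,0)q .
$$
Both $G$ and $\partial_qG$ vanish at $k=0$, $q=0$. Thus $\QQ(0)$ is $\eps x^2$ times a smooth function of $(\omega,k)$, and $\|\partial_qG(\omega,k,q)\|_{C^{0,\alpha}}\le C(\eps+\|\varphi\|_2)$. Integrating $\partial_qG$ along the segment from $q_2$ to $q_1$, we obtain \eqref{Q}.

Finally, replacing $(\eps,\theta)$ by $(-\eps,\theta+\pi)$ rotates $\Phi_\eps\circ X_a$ by $\pi$ about $\e_3$. So $\int G(\omega,k,0)\,d\theta$ is even in $k$, and hence it is $O(k^2)$. This is \eqref{Q-mean}, which is needed only in Section \ref{S:orig}.
\qed

\begin{Lemma}\label{L:B}
We have $H'(r)=-(\gamma A+o(1))r^{-\gamma-1}$ as $r\to\infty$. Moreover, on the set $\|\varphi\|_2+|\sigma|\le\frac12$ the map
$$
\BB(\varphi,\sigma)=2x^2\rho\,\big(H(\rho Y)-1\big),\qquad\rho=1+\sigma,
$$
has norm and Lipschitz constant at most $Cn^{-\gamma}$, its values being measured by $\|\cdot\|_0$.
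\end{Lemma}

\Proof
Apply Taylor's formula to $H(r)-1-Ar^{-\gamma}$ between $r$ and $r+r^{1-\beta/2}$. By $(H_1)$--$(H_2)$, the derivative of this function is $O(r^{-\gamma-1-\beta/2})$. This proves the first claim.

It follows that $K(\xi,\rho)=\rho(H(\rho\xi)-1)$ and its first and second derivatives are $O(n^{-\gamma})$ where $\big||\xi|-\eps^{-1}\big|\le2$ and $|\rho-1|\le\frac12$. Since $\nabla Y$ is bounded, $K(Y,\rho)$ and $(DK)(Y,\rho)$ are $O(n^{-\gamma})$ in $C^1(\R^2)$. The second claim follows, because $\nabla N$ is bounded and $\|x^2\|_0\le C$.
\qed

\section{The linearized problem}\label{S:lin}

Let $\mathscr Y_a$ be the space of symmetric $C^{0,\alpha}$ functions. Let $\mathscr X_a$ be the space of symmetric $C^{2,\alpha}$ functions such that
$$
\int\varphi(\tau,\theta)\,d\theta=\int\varphi(\tau,\theta)\sin\theta\,d\theta=0 .
$$
These two conditions fix the size and the position of the neck.

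\begin{Theorem}\label{T:lin}
There is $a_0>0$ such that, for $a\in(0,a_0]$ and $f\in\mathscr Y_a$, the equation
$$
\LL\varphi=f+2x^2(\sigma+\lambda\sin\theta)
$$
has a unique solution $(\varphi,\sigma,\lambda)\in\mathscr X_a\times\R^2$. It satisfies
\begin{equation}\label{lin-est}
\|\varphi\|_2+|\sigma|+|\lambda|\le C\|f\|_0,\qquad |\sigma|\le C\sup_t\,x^{-\mu}\Big|\int f\,d\theta\Big| .
\end{equation}
\end{Theorem}

\Proof
A symmetric function has no $\cos\theta$ component. So we can write $f=f_0(t)+f_1(t)\sin\theta+f^\perp$, where $f^\perp$ contains only frequencies at least $2$ in $\theta$. We split $\varphi$ in the same way, and the equation decouples.
\medskip

\noindent\textbf{Low modes.} Put $c_0=\sigma$ and $c_1=\lambda$. By even reflection, for $j=0,1$ the problem is equivalent to
$$
\varphi_j''+(2p-j^2)\varphi_j=f_j+2c_jx^2\quad\text{on }[0,\tau],\qquad \varphi_j(\tau)=\varphi_j'(\tau)=0,\qquad\varphi_j'(0)=0 .
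$$
Let $|g|_*=\sup_{[0,\tau]}e^{\mu t}|g|$, which is comparable to $\sup x^{-\mu}|g|$ by \eqref{x-exp}. Let $\phi=S_jg$ be the solution of $\phi''+(2p-j^2)\phi=g$ with $\phi(\tau)=\phi'(\tau)=0$. Then
$$
\phi(t)=\int_t^\tau s_j(r-t)\,(g-2p\phi)(r)\,dr,\qquad s_0(r)=r,\quad s_1(r)=\sinh r .
$$
Since $0\le s_j(r)\le e^r$ and $\mu>1$, the function $U=e^{\mu t}|\phi|$ satisfies $U(t)\le(\mu-1)^{-1}|g|_*+2\int_t^\tau pU$. As $\int_0^\tau p\le\pi$, Gronwall's inequality gives $|\phi|_*\le C|g|_*$. Integrating the equation, we also get $|\phi'(0)|\le C|g|_*$.

Now $\varphi_j=S_jf_j+2c_jS_j(x^2)$. The remaining condition $\varphi_j'(0)=0$ determines $c_j$, with $|c_j|\le C|f_j|_*$, provided that $S_j(x^2)'(0)$ stays away from zero. To check this, let $\chi_0=1-t\tanh t$ and $\chi_1=\sech t$. These functions solve $\chi_j''+(2\sech^2t-j^2)\chi_j=0$ with $\chi_j(0)=1$ and $\chi_j'(0)=0$. For $\phi=S_j(x^2)$, two integrations by parts give
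$$
-\phi'(0)=\int_0^\tau x^2\chi_j\,dt-2\int_0^\tau(p-\sech^2t)\,\phi\chi_j\,dt .
$$
Both $x^2$ and $|\phi|$ are at most $Ce^{-\mu t}$. By dominated convergence, as $a\to0$ the right-hand side tends to $\int_0^\infty\chi_j\sech^2t\,dt$. This equals $\frac12$ for $j=0$ and $\frac\pi4$ for $j=1$. Hence $|\varphi_j|_*+|c_j|\le C|f_j|_*$ for small $a$.
\medskip

\noindent\textbf{High modes.} On these modes $\int\varphi_\theta^2\,d\theta\ge4\int\varphi^2\,d\theta$, while $2p\le2$. So $-\LL$ is coercive, and $\LL\varphi^\perp=f^\perp$ has a unique periodic solution. It is of class $C^{2,\alpha}$, and it is symmetric by uniqueness. The function $u=x^{-\mu}\varphi^\perp$ solves
\begin{equation}\label{conj}
\Delta u+2\mu vu_t+cu=x^{-\mu}f^\perp,\qquad c=(2-\mu)x^2+(2+\mu)y^2+\mu^2v^2 .
\end{equation}
Here $c\le2+\mu$, because $\mu^2\le2+\mu$ and $p+v^2\le1$. At a maximum point of $M(t)=\int u^2\,d\theta$ we have $\int uu_t\,d\theta=0$ and $\int uu_{tt}\,d\theta\le0$. Multiplying \eqref{conj} by $u$ and integrating over that circle gives
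$$
(2-\mu)M\le-\int u\,x^{-\mu}f^\perp\,d\theta\le C\sqrt M\,\|f\|_0 .
$$

Together, the two steps bound $|\sigma|$, $|\lambda|$ and the $L^2$ norm of $x^{-\mu}\varphi$ on each circle by $C\|f\|_0$. The operator $\mathfrak P$ on the left of \eqref{conj} has coefficients bounded in $C^1$, uniformly in $a$. So the interior estimate
$$
\|u\|_{C^{2,\alpha}(B_1)}\le C\big(\|u\|_{L^2(B_2)}+\|\mathfrak Pu\|_{C^{0,\alpha}(B_2)}\big)
$$
holds for all concentric discs of radii $1$ and $2$ \cite[Theorems 6.2 and 8.17]{GT}. Applying it to $x^{-\mu}\varphi$ completes the proof.
\qed

\section{The reduced problem}\label{S:red}

\begin{Theorem}\label{T:red}
There is $n_0$ such that, for $n\ge n_0$ and $a\in(0,a_0]$, equation \eqref{reduced} has a solution with $\varphi\in\mathscr X_a$ and
\begin{equation}\label{small}
\|\varphi\|_2+|\rho-1|+|\lambda|\le C\delta_n .
\end{equation}
For fixed $n$, the multiplier $\lambda=\lambda_n(a)$ is continuous in $a$.
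\end{Theorem}

\Proof
With $\rho=1+\sigma$, equation \eqref{reduced} reads
$$
\LL\varphi=\BB(\varphi,\sigma)-\QQ(\varphi)+2x^2(\sigma+\lambda\sin\theta).
$$
For symmetric $\varphi$, the substitutions $t\mapsto t+2\tau$, $t\mapsto-t$ and $\theta\mapsto\pi-\theta$ act on $Y$ as $R_{2\pi/n}$ and as the reflections in $\e_3^\perp$ and $\e_1^\perp$. Since $H$ is radial, $\BB-\QQ$ takes values in $\mathscr Y_a$.

Let $\mathfrak T(\varphi,\sigma,\lambda)$ be the solution given by Theorem \ref{T:lin} for $f=\BB(\varphi,\sigma)-\QQ(\varphi)$. By Lemmas \ref{L:Q} and \ref{L:B}, $\mathfrak T(0)$ has norm at most $C\delta_n$, and on the closed ball of small radius $r$ in $\mathscr X_a\times\R^2$ the Lipschitz constant of $\mathfrak T$ is at most $C(\delta_n+r)$. Fix $r$ with $Cr\le\frac14$. For large $n$, the map $\mathfrak T$ sends this ball to itself with Lipschitz constant at most $\frac12$. Its unique fixed point there satisfies \eqref{small}.

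Now fix $n$ and let $a_i\to a>0$. The corresponding solutions are bounded in $C^{2,\alpha}(\R^2)\times\R^2$. So every subsequence has a further subsequence that converges in $C^2_{\rm loc}\times\R^2$. The limit belongs to $\mathscr X_a\times\R^2$, solves \eqref{reduced} and satisfies \eqref{small}. It is therefore the fixed point for $a$, and $\lambda_n(a_i)\to\lambda_n(a)$.
\qed

\section{The balancing argument}\label{S:bal}

We compute $\lambda$ by balancing the forces on one lobe. Each of the two adjacent necks pulls with a force close to $2\pi a$, and their resultant points towards the origin. When $A<0$, the gradient of $H$ pushes the lobe outwards.

Put $T_1=X_t+\varphi N_t$ and $T_2=X_\theta+\varphi N_\theta$. Both vectors are orthogonal to $N$, so
\begin{equation}\label{JP}
Y_t\wedge Y_\theta=JN+N\wedge P,\qquad J=N\cdot T_1\wedge T_2,\quad P=\varphi_tT_2-\varphi_\theta T_1 .
\end{equation}
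By \eqref{frame}, the pair $T_1/x$, $T_2/x$ is orthonormal up to $O(\eps+|\varphi|/x)$. When this error tends to zero, we thus have $J=(1+o(1))x^2$ and $|P|=(1+o(1))x|\nabla\varphi|$.

\begin{Lemma}\label{L:bal}
Let $a_n\to0$ and $\rho_n\to1$. Let $(\varphi_n,\rho_n,\lambda_n)$ solve \eqref{reduced} with $a=a_n$, where $\varphi_n$ is periodic, of class $C^2$, and
\begin{equation}\label{weak}
\sup\frac{|\varphi_n|}{x}\to0,\qquad\sup_{s\in\R}\int_{s-1}^{s+1}\!\!\int\frac{|\nabla\varphi_n|}{x}\,d\theta\,dt\to0 .
\end{equation}
Then
\begin{equation}\label{balance}
\frac n4\,\lambda_n=(1+o(1))\,a_n-(c_*+o(1))\,n^{-\gamma}.
\end{equation}
\end{Lemma}

\Proof
We omit the index $n$. Let $\nu$ be the unit normal of $Y$, let $H_0=\rho H(\rho/\eps)$, and define the flux
$$
\mathcal F(t)=\int Y_\theta\wedge(\nu+H_0Y)\,d\theta .
$$
Integrating by parts in $\theta$ and using $\nu_t\wedge Y_\theta+Y_t\wedge\nu_\theta=-2\MM(Y)\,Y_t\wedge Y_\theta$, we get
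$$
\mathcal F'(t)=2\int(\MM(Y)-H_0)\,Y_t\wedge Y_\theta\,d\theta .
$$
On $[\tau-1,\tau+1]$ we have $a\le x\le Ca$. By \eqref{weak}, this interval contains a point $t_0$ with $\int|\nabla\varphi(t_0,\theta)|\,d\theta=o(a)$. Let $\Omega=[t_0-2\tau,t_0]\times[-\pi,\pi]$ and $m=\e_2\cdot Y_t\wedge Y_\theta$. Since $\mathcal F(t_0-2\tau)=R_{-2\pi/n}\mathcal F(t_0)$, equation \eqref{reduced} gives
\begin{equation}\label{identity}
\tfrac12\,\e_2\cdot(I-R_{-2\pi/n})\mathcal F(t_0)=\lambda\int_\Omega m\sin\theta+\int_\Omega\big(\rho H(\rho Y)-H_0\big)\,m .
\end{equation}
On $\Omega$ the function $z$ is bounded, so $R_{\eps z}=I+O(\eps)$ there.
\medskip

\noindent\textbf{The neck.} The curve $Y(t_0,\cdot)$ has length $O(a)$, so $\int Y_\theta\wedge Y\,d\theta=\int Y_\theta\wedge(Y-Y(t_0,0))\,d\theta=O(a^2)$. By \eqref{JP} we have $|\nu-N|\le C|\nabla\varphi|/x$, and hence $|Y_\theta\wedge\nu-X_\theta\wedge N|\le C(|\varphi|+|\nabla\varphi|)$. Also $X_\theta\wedge N=xX_t/|X_t|$. Using \eqref{frame} and $z'=x^2+ab$, we obtain
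$$
\mathcal F(t_0)=2\pi z'(t_0)\,\e_3+o(a)=2\pi a\,\e_3+o(a).
$$
So the left-hand side of \eqref{identity} equals $-(2\pi^2+o(1))\,a/n$.
\medskip

\noindent\textbf{The lobe.} By \eqref{frame} and \eqref{JP}, on $\Omega$ we have $m=-x^2w\sin\theta+o(x^2)+O(x|\nabla\varphi|)$. Lemma \ref{L:x} and \eqref{weak} show that $m$, extended by zero outside $\Omega$, tends to $-\sech^3t\,\sin\theta$ in $L^1(\R\times[-\pi,\pi])$. Moreover $|Y|=\eps^{-1}+x\sin\theta+o(1)$ uniformly, so Lemma \ref{L:B} gives
$$
\rho H(\rho Y)-H_0=-\gamma A\,(\pi/n)^{\gamma+1}\,(x\sin\theta+o(1)).
$$
Since $\int_\R\sech^3t\,dt=\frac\pi2$ and $\int_\R\sech^4t\,dt=\frac43$, the right-hand side of \eqref{identity} equals
$$
-\Big(\frac{\pi^2}2+o(1)\Big)\lambda+\Big(\frac{4\pi}3\gamma A+o(1)\Big)\Big(\frac\pi n\Big)^{\gamma+1}.
$$
Comparing the two sides gives \eqref{balance}.
\qed

\begin{Theorem}\label{T:imm}
If $A<0$, then for all large $n$ there is $a_n$ with $\lambda_n(a_n)=0$, and $n^\gamma a_n\to c_*$.
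\end{Theorem}

\Proof
By \eqref{small}, Lemma \ref{L:bal} applies to the solutions of Theorem \ref{T:red} along any sequence of neck-sizes tending to zero. Since $c_*>0$, it gives $\lambda_n(\frac12c_*n^{-\gamma})<0<\lambda_n(2c_*n^{-\gamma})$ for large $n$. By continuity, $\lambda_n$ has a zero $a_n$ between these two points. Applying \eqref{balance} to this sequence gives $n^\gamma a_n\to c_*$.
\qed

\section{The embeddedness property}\label{S:emb}

\noindent\emph{Proof of Theorem \ref{T:main}.}
Take $a=a_n$ from Theorem \ref{T:imm}, and $\varphi,\rho$ from Theorem \ref{T:red}. Then $\rho Y$ is an immersion with $\MM(\rho Y)=\rho^{-1}\MM(Y)=H(\rho Y)$. It has the required symmetries, and \eqref{main-est} follows from Theorem \ref{T:imm}, \eqref{small} and \eqref{x-exp}. It remains to show that $Y$ is injective on $\R/_{2n\tau}\times\R/_{2\pi}$.

The map $\Phi_\eps$ is a diffeomorphism from $\{\xi_1^2+\xi_2^2<4\}\times\R/_{2nh_a}$ onto a solid torus. Its first and second derivatives, and those of its inverse, are bounded uniformly in $n$. Hence
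\begin{equation}\label{straight}
Y=\Phi_\eps(X_a+E),\qquad\text{with $E$ periodic and}\quad|E|+|\nabla E|\le C\delta_nx^\mu .
\end{equation}
In particular $X_a+E$ avoids the $\xi_3$-axis. Its height and its polar angle are
$$
Z=z+E_3,\qquad\Theta=\theta+\arg\big(1+x^{-1}e^{-i\theta}(E_1+iE_2)\big),
$$
and $\Theta-\theta=O(\delta_n)$ in $C^1$. Therefore
$$
Z_t\Theta_\theta-Z_\theta\Theta_t=(1+O(\delta_n))\,z'+O(\delta_nx^\mu).
$$
Now $z'=x^2+ab\ge x^\mu(ab)^{1-\mu/2}$. Also $\delta_n=o(a_n^{1-\mu/2})$, because $\gamma(1-\frac\mu2)<\min\{1,\gamma\}$ by the choice of $\mu$. So this Jacobian is positive for large $n$, and
$$
(Z,\Theta)\colon\ \R/_{2n\tau}\times\R/_{2\pi}\to\R/_{2nh_a}\times\R/_{2\pi}
$$
is a covering map. It is homotopic to the diffeomorphism $(z,\theta)$, so it has degree one and is injective. Hence $Y$ is injective.
\qed

\section{Comparison with the original statement}\label{S:orig}

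\noindent\emph{Proof of Corollary \ref{C:graph}.}
We keep the notation of Section \ref{S:emb}. The second estimate in \eqref{lin-est}, together with Lemmas \ref{L:Q} and \ref{L:B}, gives $|\rho-1|\le C(\delta_n^2+n^{-\gamma})$. As $\gamma<2$, this means $|\rho-1|\le Ca$.
\medskip

\noindent\textbf{Step 1: an unduloid with the period of $\rho X_a$.}
Use the arclength $s=\int_0^tx$ of the meridian, as in \cite{Ke}. By \eqref{ode}, $\partial_s^2(x^2)=2(a^2+b^2)-4x^2$. Hence
$$
x^2=b^2\cos^2s+a^2\sin^2s,\qquad\partial_sx=v=\frac{(a-b)\sin s\cos s}{x},\qquad\partial_sz=w ,
$$
and the neck is at $s=\pi/2$ for every $a$. Differentiating at fixed $s$, we find
$$
|\partial_ax|\le1,\qquad\partial_aw=\frac{b-a+(x-y)\,\partial_ax}{x},\qquad|\partial_av|+|\partial_aw|\le\frac Cx .
$$
By Lemma \ref{L:x}, $\partial_ah_a=\int_0^{\pi/2}\partial_aw\,ds=\log(1/a)+O(1)$. So there is $\hat a$ with $h_{\hat a}=\rho h_a$ and $|\hat a-a|\le Ca/\tau$. In particular $n^\gamma\hat a\to c_*$.
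\medskip

\noindent\textbf{Step 2: comparison of the two surfaces.}
Identify the parameter planes of $X_a$ and $X_{\hat a}$ through $(s,\theta)$. For neck-sizes between $a$ and $\hat a$ the radius is $(1+o(1))x$, so gradients in the two conformal coordinates are comparable. The difference $D=\rho X_a-X_{\hat a}$ is periodic. By Step 1, $|D|\le Ca/\tau$ on the neck and $|\nabla D|\le C(ax+a/\tau)$ everywhere. Integrating from the neck and using \eqref{x-exp}, we get
$$
|D|\le Cax+\frac{Ca}{\tau}\,(1+\tau-|t|)\qquad\text{for }|t|\le\tau .
$$
Thus $|D|\le Ca$. Since $ae^{\tau-|t|}\le Cx$, we also have $|D|+|\nabla D|=o(x)$.

Put $\hat X=X_{n,\hat a}=\Phi_{\eps/\rho}\circ X_{\hat a}$ and $\hat N=N_{n,\hat a}$. Since $\rho\Phi_\eps(\xi)=\Phi_{\eps/\rho}(\rho\xi)$, formula \eqref{straight} gives
$$
\rho Y=\Phi_{\eps/\rho}(X_{\hat a}+D+\rho E)=\hat X+V,\qquad|V|\le C(a+\delta_nx),\quad|V|+|\nabla V|=o(x).
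$$

\noindent\textbf{Step 3: normal coordinates.}
Let $\zeta$ denote the conformal coordinates of $X_{\hat a}$. For each $\zeta_0$, the map
$$
(\zeta,r)\mapsto x(\zeta_0)^{-1}\big(\hat X(\zeta)-\hat X(\zeta_0)\big)+r\hat N(\zeta)
$$
has an almost orthogonal differential at $(\zeta_0,0)$ and uniformly bounded second derivatives nearby. So it is invertible on a ball of fixed radius. It follows that
$$
\hat X(\zeta)+V(\zeta)=\hat X(\zeta')+\psi(\zeta)\hat N(\zeta'),
$$
where $\zeta'$ and $\psi$ are locally unique, $\zeta'-\zeta=o(1)$ in $C^1$, and $|\psi|\le C|V|$. The map $\zeta\mapsto\zeta'$ is thus an orientation-preserving diffeomorphism of $\R^2$. By uniqueness it commutes with the symmetries. So $\hat\varphi(\zeta')=\psi(\zeta)$ defines a symmetric solution of \eqref{graph} with neck-size $\hat a$, and the bound on $V$ is the stated bound on $\hat\varphi$. The last assertion follows from $n^{-\gamma}\le C\sech t$ for $|t|\le\tau_{\hat a}$.
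\qed

\noindent\emph{Proof of Theorem \ref{T:sharp}.}
The hypotheses control only $\varphi$, so we first estimate its gradient. Suppose that $|\varphi|\le\kappa x$ on a strip $|t-s|\le2$, where $\delta_n\le\kappa\to0$. On this strip $x$ is comparable to $x(s)$. With the notation \eqref{JP}, put
$$
W=|Y_t\wedge Y_\theta|=\sqrt{J^2+|P|^2},\qquad g=\frac{|\nabla\varphi|}{x},\qquad\Lambda=\frac{|P|^2}{x^2W}.
$$
Then $\Lambda$ is comparable to $g^2/(1+g)$. We have $J=J_0-2J_0\MM(X)\varphi+J_2\varphi^2$, where
$$
J_0=|X_t\wedge X_\theta|=(1+O(\eps))x^2,\qquad J_2=N\cdot N_t\wedge N_\theta=x^2-y^2+O(\eps).
$$
Therefore
\begin{equation}\label{Gamma}
\Gamma:=\partial_\varphi J+2H(Y)J=2J_0\big(H(Y)-\MM(X)\big)-(2p+o(1))\varphi=O(\kappa x).
\end{equation}

Let $\psi$ be supported in the strip, and vary $\varphi$ in the direction $\psi$. By \eqref{graph}, the first variation of the area $\int W$ is $-2\int H(Y)J\psi$. The variation of $J$ is $\psi\,\partial_\varphi J$, and that of $P$ is $\psi_tT_2-\psi_\theta T_1+\psi(\varphi_tN_\theta-\varphi_\theta N_t)$. Since $|\partial_\varphi J|\le Cx$ and $0\le1-J/W\le|P|^2/W^2\le C\Lambda$, we obtain
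\begin{equation}\label{first-var}
\iint\Big[\frac{P\cdot(\psi_tT_2-\psi_\theta T_1)}{W}+\big(\Gamma+O(x\Lambda)\big)\psi\Big]\,dt\,d\theta=0 .
\end{equation}
Take $\psi=\eta^2\varphi$, where $\eta(t)$ is a cut-off equal to $1$ on $[s-1,s+1]$. After division by $x(s)^2$ this gives
$$
\iint\eta^2\Lambda\le C\kappa\iint\big(\eta\sqrt\Lambda+\eta^2\Lambda\big)+C\kappa^2 .
$$
By the Cauchy--Schwarz inequality and $g\le C(\sqrt\Lambda+\Lambda)$, we conclude that
\begin{equation}\label{cacc}
\int_{s-1}^{s+1}\!\!\int\Lambda\,d\theta\,dt\le C\kappa^2,\qquad\int_{s-1}^{s+1}\!\!\int g\,d\theta\,dt\le C\kappa .
\end{equation}

(i) Apply \eqref{cacc} for every $s$, with $\kappa=\delta_n+\sup|\varphi_n|/x$. This proves \eqref{weak}. Lemma \ref{L:bal}, with $\rho_n=1$ and $\lambda_n=0$, gives $n^\gamma a_n\to c_*$.

(ii) Suppose that \eqref{claim-phi} holds, where now $\delta_n=n^{-\gamma}$. Fix a smooth compactly supported function $\psi(t)$, and let the constants depend on it. Near its support $x$ is bounded below, and \eqref{cacc} holds with $\kappa=C\delta_n$. There $P\cdot T_2=J\varphi_t+O(\delta_ng)$ and $g(1-J/W)\le C\Lambda$, so $P\cdot T_2/W=\varphi_t+O(\delta_ng+\Lambda)$. Thus \eqref{first-var} and \eqref{cacc} give
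$$
\iint(\Gamma\psi-\varphi\psi'')\,dt\,d\theta=O(\delta_n^2).
$$
Along a subsequence, the $\theta$-averages of $\varphi_n/\delta_n$ converge weakly in $L^2_{\rm loc}(\R)$ to a function $\phi$ with $|\phi|\le C(\sech t)^{\widetilde\mu}$. By \eqref{Gamma}, \eqref{Q-mean} and $(H_1)$, it solves
$$
\phi''+2\phi\sech^2t=2A\pi^\gamma\sech^2t .
$$
Hence $\phi=A\pi^\gamma+d_1\tanh t+d_2(1-t\tanh t)$ for some constants $d_1,d_2$. Since $A\ne0$, no such function tends to zero at both ends of $\R$. This is a contradiction.
\qed

\end{document}
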